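\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newlist{eroman}{enumerate}{1}
\setlist[eroman]{label=(\roman*)}

\renewcommand{\hom}{\mathsf{hom}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\LC}{\mathsf{C}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rat}{\mathbb{Q}}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\title{The Size of Bounded Tree Depth Homomorphism Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohe proved that homomorphism counts from graphs of tree depth at most
$k$ characterise equivalence in counting logic of quantifier rank $k$. We
prove that, for fixed $k$ and graphs of order $n$, it suffices to count
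homomorphisms from graphs with $n^{\lfloor k/2\rfloor}(\log n)^{O(1)}$
vertices, and to count them modulo any one prime $p>n$. The exponent
$\lfloor k/2\rfloor$ is optimal for every $k$ whenever $p$ is polynomial
in $n$. For exact counts, it is optimal up to a factor of two.
\end{abstract}

\section{Introduction}

When two graphs differ, the difference can be certified by counting. Call
$F$ a \emph{witness} for graphs $G,G'$ if the numbers $\hom(F,G)$ and
$\hom(F,G')$ of homomorphisms from $F$ are distinct. By Lov\'asz's
theorem~\cite{lov67} and its proof, any two non-isomorphic graphs of order
at most $n$ have a witness of order at most $n$. Restricting the structure
of the witness leads to fragments of $\LC$, first-order logic with
counting quantifiers. Dvo\v r\'ak~\cite{dvo10} showed that tree width
corresponds to the number of variables. Grohe~\cite{gro20} showed that
tree depth corresponds to quantifier rank: there is a witness in the class
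$\TD_k$ of graphs of tree depth at most $k$ if and only if $G$ and $G'$
disagree on a sentence of $\LC_k$, the fragment of quantifier rank at most
$k$. Dawar, Jakl, and Reggio~\cite{djr21} combined the two restrictions.
Grohe, Rattan, and Seppelt~\cite{grs25} added a characterisation by linear
equations, and Adler, Fluck, Seppelt, and Spitzer~\cite{afss26} proved
that $\TD_k$ cannot be replaced by a larger class. Counts modulo a prime
were related to modular counting quantifiers by Lichter, Pago, and
Seppelt~\cite{lps24}.

A witness of restricted structure may have to be much larger than the
graphs it distinguishes. For tree width $k\ge3$, this is now well
understood. Seppelt~\cite{sep24} gave the upper bound $2^{O_k(n^{k+1})}$,
and Lichter and Vinall-Smeeth~\cite{lv26} gave the lower bound
$2^{\Omega_k(n^{k/2})}$. Curticapean, Liu, Neuen, and
Seppelt~\cite{clns26} placed the answer between $2^{\Omega_k(n^{k-1})}$
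and $2^{O_k(n^{k-1}\log n)}$. These results rely on decompositions of
unbounded depth and do not apply to $\TD_k$.

For tree depth, Grohe bounds the witnesses for graphs of bounded degree
\cite[Theorem~5.1]{gro20}. In general, interpolation arguments in the
style of \cite{afss26,dvo10,gro20}, carried out economically, lose a
factor of about $n$ for every quantifier but one and give witnesses of
order $O_k(n^{k-1})$. We know of no better exponent in the literature, and
of no superlinear lower bound. Our main result strengthens Grohe's theorem
by showing that one factor of $n$ pays for two quantifiers.

\begin{theorem}\label{theo:main}
Let $k\ge1$ and $n\ge2$, and let $p>n$ be a prime. For all graphs $G,G'$
of order at most $n$ the following are equivalent.
\begin{eroman}
\item $\hom(F,G)=\hom(F,G')$ for all $F\in\TD_k$.
\item $G$ and $G'$ are $\LC_k$-equivalent.
\item $\hom(F,G)\equiv\hom(F,G')\pmod p$ for all connected $F\in\TD_k$ of
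order at most
\[
(4n)^{\lfloor k/2\rfloor}\,\big(k\log(2n)\big)^{k-1}.
\]
\end{eroman}
\end{theorem}

The equivalence of (i) and (ii) is Grohe's theorem; condition (iii) is
new. The hypothesis $p>n$ is necessary, because $p$ isolated red vertices
and $p$ isolated blue vertices have the same homomorphism counts modulo
$p$.

Our second result shows that the exponent in (iii) is best possible. Let
$w_k(n)$ be the least $s$ such that any two graphs of order at most $n$
that are not $\LC_k$-equivalent have a witness in $\TD_k$ of order at most
$s$. Define $w_k(n,p)$ in the same way, requiring the counts to differ
modulo $p$. Clearly, $w_k(n)\le w_k(n,p)$.

\begin{theorem}\label{theo:lower}
There is a constant $c>0$ such that for all $k\ge1$, $n\ge2$, and primes
$p>n$,
\[
w_k(n,p)\ge\left(\frac{cn}{k^2\log n\log p}\right)^{\lfloor k/2\rfloor}
\qquad\text{and}\qquad
w_k(n)\ge\left(\frac{c\sqrt n}{k\log n}\right)^{\lfloor k/2\rfloor}.
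\]
\end{theorem}

Thus for fixed $k$ and $n<p\le n^{O(1)}$, the value of $w_k(n,p)$ is
$n^{\lfloor k/2\rfloor}$ up to a polylogarithmic factor. It remains
$n^{(1+o(1))\lfloor k/2\rfloor}$ for all $k=n^{o(1)}$. For exact counts we
obtain $w_k(n)=n^{\Theta(k)}$ for $2\le k=n^{o(1)}$. In particular, there
is no bound of the form $f(k)\,n^{O(1)}$, in contrast to Lov\'asz's
theorem. We do not determine the precise exponent for exact counts.

The upper bound comes from a trade-off. The type of a tuple is a multiset
of at most $n$ types of lower rank. If many multiplicities vary within a
set of types, then one of them is usually small, and interpolating it is
cheap. If few vary, then few types of lower rank have to be told apart.
For the lower bound, we build a highly symmetric layered graph and hide a
sign in each vertex, using the graphs of Cai, F\"urer, and
Immerman~\cite{cfi92}. Reading a sign takes so much depth that a witness
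has to visit the layers in order. Solutions to the Prouhet--Tarry--Escott
problem then force it to branch widely at every other layer.

Sections~\ref{sec:upper} and~\ref{sec:lower} contain the two proofs. In
Section~\ref{sec:disc} we remove the vertex colours from the lower bound
and discuss exact counts.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$, take logarithms to base $2$, and let
$0^0=1$.

\subsection{Graphs and Tree Depth}

As in \cite{gro20}, graphs are finite, simple, and vertex-coloured, and
homomorphisms preserve edges and colours. The order of $G$ is denoted by
$|G|$. Two graphs are \emph{homomorphism-indistinguishable} over a class
if the class contains no witness for them. The number $\hom(F,G)$ is
multiplicative over the connected components of $F$.

A \emph{forest} is a finite partial order $\preceq$ in which the
\emph{proper ancestors} $u\prec v$ of each element $v$ form a chain. Its
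\emph{height} is the largest number of elements in a chain. An
\emph{elimination forest} of $F$ is a forest on $V(F)$ in which adjacent
vertices are comparable, and $F\in\TD_k$ if $F$ has one of height at most
$k$. We use two standard facts. An elimination forest restricts to an
elimination forest of every induced subgraph, and every connected subgraph
has a $\preceq$-least vertex.

\subsection{Counting Logic and the Bijective Game}

Formulas of $\LC$ are built from equality, edge, and colour atoms by
Boolean connectives and quantifiers $\exists^{\ge t}$. Graphs are
\emph{$\LC_k$-equivalent} if they agree on all sentences of quantifier
rank at most $k$. The \emph{atomic type} of a tuple of vertices records
the colours of its entries and which of them are equal or adjacent.

Positions of the \emph{bijective game} on graphs $G,G'$ of equal order are
pairs $(\vec v,\vec v')$ of tuples, by default empty at the start. In each
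round, Duplicator chooses a bijection $f:V(G)\to V(G')$, Spoiler chooses
$w\in V(G)$, and the position becomes $(\vec vw,\vec v'f(w))$. Duplicator
wins if the final tuples have the same atomic type.

\begin{lemma}[Hella~\cite{hel96}; see {\cite[Lemma~2.2]{gro20}}]\label{lem:game}
Graphs of equal order are $\LC_k$-equivalent if and only if Duplicator has
a winning strategy for the $k$-round bijective game on them.
\end{lemma}

The graph $G\wr v$ arises from $G$ by deleting $v$ and adding to the
colour of each remaining vertex a bit that says whether it was adjacent to
$v$.

\begin{lemma}[Grohe {\cite[Lemma~4.5]{gro20}}]\label{lem:wr}
Let $|G|=|G'|\ge2$, and let $v\in V(G)$ and $v'\in V(G')$ have the same
colour. Duplicator has a winning strategy for the $k$-round game from
position $(v,v')$ if and only if $G\wr v$ and $G'\wr v'$ are
$\LC_k$-equivalent.
\end{lemma}

\begin{theorem}[Cai, F\"urer, and Immerman~\cite{cfi92}]\label{theo:cfi}
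There is a constant $c_0\ge1$ such that for every $h\ge1$ there are
non-isomorphic $\LC_h$-equivalent graphs of order at most $c_0h$.
\end{theorem}

\section{Interpolating Two Quantifiers at a Time}\label{sec:upper}

Throughout this section, let $k,n,p,G,G'$ be as in
Theorem~\ref{theo:main}. For $H\in\{G,G'\}$, $0\le j\le k$, and
$\vec v\in V(H)^{k-j}$, we define the \emph{type} $\tp_j(H,\vec v)$. For
$j=0$ it is the atomic type of $\vec v$, and for $j\ge1$ it is the
multiset
\[
\tp_j(H,\vec v):=\{\!\!\{\tp_{j-1}(H,\vec vw)\mid w\in V(H)\}\!\!\}.
\]
Let $X_j$ be the set of all these types $\tp_j(H,\vec v)$, so
$|X_j|\le2n^{k-j}$. For $x\in X_j$ and $y\in X_{j-1}$, we write $x(y)$ for
the multiplicity of $y$ in $x$. Then $\sum_yx(y)\le n$. In particular,
distinct multiplicities are distinct in $\FF_p$.

For $g:X_{j-1}\to\FF_p$, define $\Sigma g:X_j\to\FF_p$ by
$(\Sigma g)(x):=\sum_yx(y)g(y)$. We assign a \emph{cost} to functions
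$X_j\to\FF_p$. All functions on $X_0$ have cost $0$. For $j\ge1$, a
function on $X_j$ has cost at most $s$ if it is a linear combination of
products $\prod_{i=1}^r\Sigma g_i$, where $r\ge0$, each $g_i$ has cost at
most $s_i$, and $\sum_{i=1}^r(s_i+1)\le s$. Thus constants have cost $0$,
taking linear combinations does not increase the maximum cost, and the
cost of a product is at most the sum of the costs. The first lemma is a
version of the usual translation into linear combinations of homomorphism
counts (cf.~\cite{afss26,dvo10}).

\begin{lemma}\label{lem:translate}
If a function of cost at most $s$ takes different values at $\tp_k(G)$ and
$\tp_k(G')$, then $\hom(F,G)\not\equiv\hom(F,G')\pmod p$ for some
connected $F\in\TD_k$ with $|F|\le s$.
\end{lemma}

\begin{proof}
A \emph{$j$-query} consists of a forest $T$ of height at most $j$ and a
conjunction of atoms whose variables are among $z_1,\ldots,z_{k-j}$ and
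the nodes of $T$. We require nodes of $T$ that occur in a common atom to
be comparable. The \emph{size} of the query is $|T|$. Its \emph{value} at
$(H,\vec v)$ is the number of maps $T\to V(H)$ that satisfy the
conjunction when $\vec z$ is interpreted by $\vec v$.

We claim that if $f:X_j\to\FF_p$ has cost at most $s$, then
$(H,\vec v)\mapsto f(\tp_j(H,\vec v))$ is a linear combination of
$j$-queries of size at most $s$. For $j=0$, write the indicator of an
atomic type as a product of terms $\alpha$ and $1-\alpha$ for atoms
$\alpha$, and expand. For the inductive step, applying $\Sigma$
corresponds to adding $z_{k-j+1}$ to the forest as a new least element.
Multiplying queries corresponds to taking the disjoint union of their
forests. This proves the claim.

Now consider a $k$-query. If it contains an equality between nodes
$u\prec u'$, we replace $u'$ by $u$ in all atoms and delete $u'$ from $T$.
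This preserves the value. The result is a $k$-query, because every node
comparable with $u'$ is comparable with $u$. Hence we may assume that
there are no equalities. If there is an edge atom from a node to itself,
or if a node is given two different colours, then the value is $0$.
Otherwise, we sum over all ways of colouring the uncoloured nodes with
colours of $G$ and $G'$. This expresses the value as a sum of numbers
$\hom(F,H)$ in which $F$ has elimination forest $T$.

So some $F\in\TD_k$ with $|F|\le s$ has different counts modulo $p$, and
then so does one of its components.
\end{proof}

For $j\ge0$, let $a_j$ be one more than the maximum cost of a function on
$X_j$, and let $a_{-1}:=1$. (It will follow inductively that these numbers
are finite.) For $j\ge1$ and $y\in X_{j-1}$, the function $x\mapsto x(y)$
is obtained by applying $\Sigma$ to the indicator of $y$, so it has cost
at most $a_{j-1}$.

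\begin{lemma}\label{lem:pair}
For $0\le j\le k$ and distinct $x,x'\in X_j$, there is a function $f$ of
cost at most $a_{j-1}$ with $f(x)=1$ and $f(x')=0$.
\end{lemma}

\begin{proof}
This is trivial for $j=0$. Otherwise, choose $y$ with $x(y)\ne x'(y)$ and
take a suitable affine function of the multiplicity of $y$.
\end{proof}

The next lemma is the key step. Note that the factor $n$ multiplies
$a_{j-2}$ and not $a_{j-1}$.

\begin{lemma}\label{lem:half}
Let $j\in[k]$ and $Y\subseteq X_j$ with $|Y|\ge2$. There is a function of
cost at most $\max\{a_{j-1},4na_{j-2}\}$ that vanishes on at least half of
$Y$, but not on all of $Y$.
\end{lemma}

\begin{proof}
Let $M$ be the set of all $y\in X_{j-1}$ such that $x\mapsto x(y)$ is not
constant on $Y$, and let $m:=|M|\ge1$. Choose $y_0\in M$ such that the
average of the integers $x(y_0)$ over $x\in Y$ is at most $n/m$. Let
$b:=\lceil2n/m\rceil$.

We first find a set $A\subseteq\{0,\ldots,n\}$ with $|A|\le b$ such that
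$x(y_0)\in A$ holds for at least half, but not all, of the $x\in Y$. By
Markov's inequality, at least half of the $x\in Y$ have $x(y_0)<b$. If not
all do, let $A$ consist of the values below $b$ that occur. If all do, let
$A$ consist of the values that occur, except for one of least frequency.
This works because at least two values occur.

Next, we find a function $f$ with $f(x)=x(y_0)$ for all $x\in Y$ and of
cost at most
\[
\min\{a_{j-1},\,ma_{j-2}\}.
\]
The first bound is achieved by $x\mapsto x(y_0)$ itself. For the second,
multiply $m-1$ functions from Lemma~\ref{lem:pair} to obtain a function
$g$ on $X_{j-1}$ of cost at most $(m-1)a_{j-2}$ that is $1$ at $y_0$ and
$0$ on $M\setminus\{y_0\}$. Then
\[
(\Sigma g)(x)=x(y_0)+\sum_{y\notin M}x(y)g(y),
\]
and the last sum is constant on $Y$. Subtracting this constant gives a
function $f$ of cost at most $(m-1)a_{j-2}+1\le ma_{j-2}$.

The function $\prod_{t\in A}(f-t)$ vanishes at $x\in Y$ exactly if
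$x(y_0)\in A$. If $m\ge2n$, then $b=1$, and its cost is at most $a_{j-1}$.
If $m<2n$, then $bm<2n+m<4n$, and its cost is at most $4na_{j-2}$.
\end{proof}

A standard halving argument now bounds the cost of all functions.

\begin{lemma}\label{lem:cost}
Let $\lambda:=k\log(2n)$. For $0\le j\le k$ we have
$a_j\le\lambda^j(4n)^{\lceil j/2\rceil}$.
\end{lemma}

\begin{proof}
Let $j\ge1$ and $q:=\max\{a_{j-1},4na_{j-2}\}$. Given a nonempty
$Y\subseteq X_j$, apply Lemma~\ref{lem:half}, pass to the subset on which
the resulting function is nonzero, and repeat until one point is left. The
product of the functions used has cost at most $q\log|X_j|$ and is nonzero
at exactly one point of $Y$.

Start with $Y=X_j$ and remove these points one at a time. This gives an
enumeration $x_1,x_2,\ldots$ of $X_j$ and functions $f_1,f_2,\ldots$ of
cost at most $q\log|X_j|$ such that $f_i(x_i)\ne0$ and $f_i(x_{i'})=0$ for
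$i'>i$. By triangularity, the $f_i$ span all functions on $X_j$. As
$1+\log|X_j|\le2+(k-1)\log n\le\lambda$, we get
\[
a_j\le\lambda\max\{a_{j-1},4na_{j-2}\}.
\]
Since $a_{-1}=a_0=1$, we have $a_1\le4n\lambda$, and the lemma follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The implication (ii)$\implies$(i) is part of
\cite[Theorem~1.1]{gro20}, and (i)$\implies$(iii) is trivial. Suppose that
(ii) fails. Then $\tp_k(G)\ne\tp_k(G')$. Indeed, otherwise $|G|=|G'|$, and
Duplicator wins the $k$-round game by always choosing a bijection that
keeps the types equal, contrary to Lemma~\ref{lem:game}. By
Lemmas~\ref{lem:pair} and~\ref{lem:cost}, the two types are separated by a
function of cost at most
$a_{k-1}\le\lambda^{k-1}(4n)^{\lfloor k/2\rfloor}$. By
Lemma~\ref{lem:translate}, (iii) fails.
\end{proof}

\section{Forcing Large Witnesses}\label{sec:lower}

In this section, $k\ge2$, and $\FF$ is either $\Rat$ or $\FF_p$ for an odd
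prime $p$.

\subsection{Links}

A \emph{link} $L$ consists of nonempty finite sets $I,J$, a relation
${\sim}\subseteq I\times J$, and \emph{signs} $\epsilon:I\to\{\pm1\}$ and
$\delta:J\to\{\pm1\}$. A \emph{symmetry} is a pair of permutations of $I$
and $J$ that preserves $\sim$; it need not preserve the signs. We require
the symmetries to act transitively on $I$, on the pairs in $\sim$, and on
the pairs in $(I\times J)\setminus{\sim}$. Define the integers
\[
\xi(i):=\sum_{j:\,i\sim j}\delta(j)
\qquad\text{and}\qquad
\mu_e(L):=\sum_{i\in I}\epsilon(i)\,\xi(i)^e .
\]
The link is \emph{$d$-balanced} if $\mu_e(L)=0$ in $\FF$ for $0\le e<d$,
and $\mu_e(L)$ is a nonzero integer for some $e\ge0$.

The \emph{small link} has $I=J=\{\pm1\}$, with equality as its relation
and the identity as both sign functions. It is $1$-balanced, because
$\mu_0=0$ and $\mu_1=2$. Larger links come from the classical pigeonhole
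solution to the Prouhet--Tarry--Escott problem (see \cite{bek99,bi94}).

\begin{lemma}\label{lem:link}
Let $b,d\ge1$ be integers and $R:=2^b$. Suppose that $d\log p<R$ if
$\FF=\FF_p$, and that $2bd^2<R$ if $\FF=\Rat$. Then there is a
$d$-balanced link with $|I|=2R$ and $|J|=2bR$.
\end{lemma}

\begin{proof}
Associate with each $A\subseteq\{0,\ldots,R-1\}$ the vector
$(\sum_{a\in A}a^e)_{0\le e<d}\in\FF^d$. Over $\FF_p$ there are at most
$p^d<2^R$ such vectors. Over $\Rat$ there are at most
$\prod_{e<d}R^{e+2}\le R^{2d^2}<2^R$. So there are distinct sets $A,A'$
with the same vector. Let
\[
I:=\{0,\ldots,R-1\}\times[2],\qquad
J:=\{0,\ldots,b-1\}\times\{0,1\}\times[R],
\]
and let $(a,\cdot)\sim(s,t,\cdot)$ if the coefficient of $2^s$ in the
binary expansion of $a$ is $t$. Flipping a binary digit and permuting the
digit positions induce symmetries, and so does permuting elements that
differ only in their last coordinate. With these we can move any pair
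$(i,j)$ to $\big((0,1),(0,t,1)\big)$, where $t=0$ if $i\sim j$ and $t=1$
otherwise. This gives the required transitivity.

Choose $\delta$ so that its sum over $\{(s,t)\}\times[R]$ is $t2^{s+1}$.
This is possible because $R$ and $t2^{s+1}\le R$ are even. Then
$\xi(a,\cdot)=2a$. Let $\epsilon(a,1)=1$ exactly if $a\in A$, and
$\epsilon(a,2)=-1$ exactly if $a\in A'$. Then
\[
\mu_e=2^{e+1}\Big(\sum_{a\in A}a^e-\sum_{a\in A'}a^e\Big).
\]
This vanishes in $\FF$ for $e<d$. As $A\ne A'$ and Vandermonde matrices
are invertible, it is a nonzero integer for some $e<R$.
\end{proof}

\subsection{Signed Homomorphism Counts}

A \emph{layered graph} is a graph with colours in $[k]$ in which every
edge joins consecutive colours. Its colour classes are its \emph{layers}.

For each $\ell\in[k-1]$, fix a $d_\ell$-balanced link
$L_\ell=(I_\ell,J_\ell,\sim_\ell,\epsilon_\ell,\delta_\ell)$. Let $J_0$
and $I_k$ be singletons with signs $\delta_0=\epsilon_k=1$. We define a
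layered graph $K$ whose layer $\ell$ is a copy of
$J_{\ell-1}\times I_\ell$. The vertex $(j,i)$ of layer $\ell$ is adjacent
to the vertex $(j',i')$ of layer $\ell+1$ if $i\sim_\ell j'$, and its
\emph{sign} is $\chi(j,i):=\delta_{\ell-1}(j)\epsilon_\ell(i)$.

For a layered graph $P$ with layers $U_1,\ldots,U_k$ and a set
$Q\subseteq V(P)$, let
\[
S(P,Q):=\sum_{\phi:P\to K}\ \prod_{u\in Q}\chi(\phi(u)),
\]
where $\phi$ ranges over homomorphisms. An \emph{$\ell$-map} on a set
$B\subseteq U_\ell\cup U_{\ell+1}$ maps $B\cap U_\ell$ to $I_\ell$ and
$B\cap U_{\ell+1}$ to $J_\ell$ so that edges within $B$ go to pairs in
$\sim_\ell$. Its \emph{weight} is the product of the signs, in $L_\ell$,
of the images of the vertices in $Q\cap B$. Let $S_\ell(B)$ be the total
weight of the $\ell$-maps on $B$. The two coordinates of a vertex of $K$
are constrained independently, so
\begin{equation}\label{eq:factor}
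S(P,Q)=\prod_{\ell=1}^{k-1}S_\ell(U_\ell\cup U_{\ell+1}).
\end{equation}

\begin{lemma}\label{lem:branch}
Suppose that $P$ has an elimination forest in which, for each $\ell$,
every vertex of $Q\cap U_\ell$ has at most $\ell-1$ proper ancestors. If
$Q\cap U_1\ne\emptyset$ and $S(P,Q)\ne0$ in $\FF$, then
$|P|\ge d_1\cdots d_{k-1}$.
\end{lemma}

\begin{proof}
Call $u\in Q\cap U_\ell$ \emph{tight} if it has exactly $\ell-1$ proper
ancestors, all in $U_1\cup\dots\cup U_{\ell-1}$. The vertices of
$Q\cap U_1$ are tight. Let $u\in U_\ell$ be tight, where $\ell<k$, and let
$t$ be the number of its children that belong to $Q\cap U_{\ell+1}$. These
children are tight, so it suffices to prove $t\ge d_\ell$.

Let $B:=\{w\in U_\ell\cup U_{\ell+1}\mid u\preceq w\}$. A neighbour $w'$
of a vertex of $B$ satisfies $u\preceq w'$ or $w'\prec u$, and in the
second case it lies in a layer before $U_\ell$. Hence no edge joins $B$ to
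the rest of $U_\ell\cup U_{\ell+1}$. By \eqref{eq:factor}, $S_\ell(B)$ is
a factor of $S(P,Q)$ and therefore nonzero in $\FF$.

For each child $v$ of $u$, let $B_v:=\{w\in B\mid v\preceq w\}$. These
sets partition $B\setminus\{u\}$, and no edge joins two of them. Thus
\[
S_\ell(B)=\sum_{i\in I_\ell}\epsilon_\ell(i)\prod_vg_v(i),
\]
where $g_v(i)$ is the total weight of the $\ell$-maps on $B_v\cup\{u\}$
with $u\mapsto i$, the sign of $i$ being omitted. Every vertex of $B_v$
has at least $\ell$ proper ancestors, and only $v$ can have exactly
$\ell$. By the assumption on $Q$, this leaves two cases.

\emph{Case 1: $v\notin Q\cap U_{\ell+1}$.} Then $Q\cap B_v=\emptyset$, so
$g_v(i)$ is a plain count of maps. By transitivity on $I_\ell$, it does
not depend on $i$.

\emph{Case 2: $v\in Q\cap U_{\ell+1}$.} Then $Q\cap B_v=\{v\}$. By
transitivity on pairs, the number of $\ell$-maps on $B_v\cup\{u\}$ with
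$u\mapsto i$ and $v\mapsto j$ has one value $N_1$ whenever $i\sim_\ell j$,
and one value $N_0$ otherwise. Hence
\[
g_v(i)=(N_1-N_0)\,\xi(i)+N_0\sum_{j\in J_\ell}\delta_\ell(j).
\]

It follows that $\prod_vg_v(i)$ is an integer polynomial in $\xi(i)$ of
degree at most $t$. So $S_\ell(B)$ is an integer combination of
$\mu_0(L_\ell),\ldots,\mu_t(L_\ell)$. Since it is nonzero in $\FF$, we
have $t\ge d_\ell$.
\end{proof}

\subsection{Hiding the Signs}

We now encode the signs of $K$ in a way that enforces the assumption of
Lemma~\ref{lem:branch}.

\begin{lemma}\label{lem:gadget}
For every $h\ge1$ there are nonempty graphs $Z_h^{+1},Z_h^{-1}$ of the
same order, at most $c_0h$, that are homomorphism-indistinguishable over
$\TD_{h-1}$, but not over $\TD_h$.
\end{lemma}

\begin{proof}
For $h=1$, take single vertices of different colours. Let $h\ge2$. The
\emph{rank} of a pair of non-isomorphic graphs is the least $r$ for which
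they are not $\LC_r$-equivalent. By Grohe's theorem, we need a pair of
rank $h$. Theorem~\ref{theo:cfi} gives a pair $H,H'$ of equal order and of
some rank $r>h$. So it suffices to turn a pair of rank $r\ge3$ into a
smaller pair of rank $r-1$.

Note that $|H|\ge2$. Let $f$ be the first bijection of a winning strategy
for Duplicator in the $(r-1)$-round game. It preserves colours, and she
wins the $(r-2)$-round game from every position $(v,f(v))$. As she cannot
win the $r$-round game, there is a $v$ for which she cannot win the
$(r-1)$-round game from $(v,f(v))$. By Lemma~\ref{lem:wr}, the pair
$H\wr v$, $H'\wr f(v)$ has rank $r-1$.
\end{proof}

Let $G$ be obtained from $K$ as follows. Each vertex $v$ of layer $\ell$
is replaced by a copy of $Z_{k+1-\ell}^{\chi(v)}$, called the
\emph{module} of $v$, in which every colour $\gamma$ is changed to
$(\ell,\gamma)$. Modules of adjacent vertices are joined completely.
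Define $G'$ in the same way, after negating $\chi$ on layer $1$.

Let $F$ be a graph with colours of the form $(\ell,\gamma)$, and call
$\ell\in[k]$ the \emph{layer} of such a vertex. Suppose that adjacent
vertices are in equal or consecutive layers. (All other graphs have no
homomorphisms to $G$ or $G'$.) A \emph{piece} of $F$ is a connected
component of the subgraph induced by one layer. Contracting each piece $C$
to a vertex, coloured by its layer $\ell(C)$, gives a layered graph $P$.
The layers of $K$ are independent sets, so a homomorphism from $F$ to $G$
maps each piece into a single module. Dropping the layer from the colours
of the pieces, we get
\begin{equation}\label{eq:pieces}
\hom(F,G)=\sum_{\phi:P\to K}\ \prod_{C\in V(P)}
\hom\big(C,Z_{k+1-\ell(C)}^{\chi(\phi(C))}\big).
\end{equation}
The same holds for $G'$, with $\chi$ negated on layer $1$.

\begin{lemma}\label{lem:different}
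The graphs $G$ and $G'$ are not $\LC_k$-equivalent.
\end{lemma}

\begin{proof}
Choose $e_\ell$ such that the integer $\mu_{e_\ell}(L_\ell)$ is nonzero.
Let $P$ be the layered tree with its root in layer $1$ in which each
vertex of layer $\ell<k$ has $e_\ell$ children in layer $\ell+1$. By
\eqref{eq:factor},
\begin{equation}\label{eq:nonzero}
S_0:=S(P,V(P))=\prod_{\ell=1}^{k-1}\mu_{e_\ell}(L_\ell)^{|U_\ell|}\ne0.
\end{equation}
For each $\ell$ and $u\in U_\ell$, take a connected graph $C_u$ with an
elimination tree of height at most $k+1-\ell$, and put it in layer $\ell$.
Join the roots of these trees along the edges of $P$. The resulting graph
$F$ has the $C_u$ as its pieces. It belongs to $\TD_k$, as the joined
trees form an elimination tree of height at most $k$.

Consider the functions $\sigma\mapsto\hom(C,Z_h^\sigma)$ on $\{\pm1\}$ for
connected $C\in\TD_h$. By Lemma~\ref{lem:gadget}, one of them is not
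constant, and summing over the one-vertex graphs $C$ gives the nonzero
constant $|Z_h^\sigma|$. So their rational span contains
$\sigma\mapsto\sigma$. The right-hand side of \eqref{eq:pieces} is
multilinear in these functions. Hence some rational linear combination of
the counts $\hom(F,\cdot)$, for $F$ as above, has value $S_0$ at $G$ and
$-S_0$ at $G'$. Thus $\TD_k$ contains a witness, and Grohe's theorem
applies.
\end{proof}

\begin{lemma}\label{lem:large}
If $F\in\TD_k$ and $\hom(F,G)\ne\hom(F,G')$ in $\FF$, then
$|F|\ge d_1\cdots d_{k-1}$.
\end{lemma}

\begin{proof}
Let $P$ be the layered graph of pieces of $F$. For each piece $C$, choose
$\alpha_C,\beta_C\in\FF$ such that
$\hom(C,Z^\sigma_{k+1-\ell(C)})=\alpha_C+\sigma\beta_C$ for
$\sigma=\pm1$. Expanding \eqref{eq:pieces} gives
\[
\hom(F,G)-\hom(F,G')=\sum_{Q\subseteq V(P)}
\big(1-(-1)^{|Q\cap U_1|}\big)\,S(P,Q)
\prod_{C\in Q}\beta_C\prod_{C\notin Q}\alpha_C .
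\]
Fix a $Q$ whose term is nonzero. Then $Q\cap U_1\ne\emptyset$ and
$S(P,Q)\ne0$ in $\FF$.

Take an elimination forest of $F$ of height at most $k$, and let $r_C$ be
the least vertex of the piece $C$. Ordering the pieces as the vertices
$r_C$ are ordered gives an elimination forest of $P$. Indeed, if $u\in C$
and $u'\in C'$ are adjacent and $u\preceq u'$, then
$r_C,r_{C'}\preceq u'$, so $r_C$ and $r_{C'}$ are comparable.

Let $C\in Q\cap U_\ell$. Since $\beta_C\ne0$, the graph $C$ is a witness
for $Z^{+1}_{k+1-\ell}$ and $Z^{-1}_{k+1-\ell}$, so
$C\notin\TD_{k-\ell}$. Hence $C$ contains a chain of $k+1-\ell$ vertices,
and $r_C$ has at most $\ell-1$ proper ancestors. Now
Lemma~\ref{lem:branch} gives $|F|\ge|P|\ge d_1\cdots d_{k-1}$.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Let $c:=1/(16c_0)$. For the first bound, let $\FF:=\FF_p$ and
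$t:=cn/(k^2\log n\log p)$. For the second, let $\FF:=\Rat$ and
$t:=c\sqrt n/(k\log n)$. Witnesses are nonempty, so we may assume that
$k\ge2$ and $t>1$. Let $d:=\lceil t\rceil\le2t$ and
$\rho:=n/(4c_0k^2\log n)$. Then $d\log p\le\rho/2$ in the first case and
$2d^2\log n\le\rho/2$ in the second. In particular, $\rho\ge2$. Choose
$R=2^b$ with $\rho/2<R\le\rho$. Then $1\le b\le\log n$, and
Lemma~\ref{lem:link} provides a $d$-balanced link.

Use this link as $L_\ell$ for the $\lfloor k/2\rfloor$ odd numbers
$\ell\in[k-1]$, and use the small link for the even ones. Every layer of
$K$ has at most $4bR$ vertices, so
\[
|G|=|G'|\le k\cdot4bR\cdot c_0k\le n.
\]
By Lemma~\ref{lem:different}, the graphs are not $\LC_k$-equivalent. By
Lemma~\ref{lem:large}, every $F\in\TD_k$ whose counts differ in $\FF$ has
order at least $d^{\lfloor k/2\rfloor}\ge t^{\lfloor k/2\rfloor}$.
\end{proof}

\section{Discussion}\label{sec:disc}

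\subsection{Uncoloured Graphs}

Theorem~\ref{theo:main} covers uncoloured graphs as a special case. For
the lower bound, removing the colours takes some care, because recognising
an encoded colour costs a quantifier and we have none to spare.

\begin{theorem}
Theorem~\ref{theo:lower} also holds for uncoloured graphs, with a constant
$c>0$ that depends on $k$.
\end{theorem}

\begin{proof}
Let $k\ge2$. We keep the links and change the graphs $Z_h^\sigma$. Let
$Z_1^{+1}$ consist of two isolated vertices, and let $Z_1^{-1}$ be empty.
For $h\ge2$, take the uncoloured Cai--F\"urer--Immerman graphs of the
complete graph on $[h]$, in the form of \cite{rob22}. Their vertices are
the pairs $(s,A)$, where $s\in[h]$ and $A$ is a set of edges at $s$. Here
$|A|$ must be odd if $s=1$ and $\sigma=-1$, and even otherwise. Vertices
$(s,A),(s',A')$ are adjacent if $s\ne s'$ and $ss'\notin A\triangle A'$.

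For $h\ge2$ the two graphs have the same order, and they are
homomorphism-indistinguishable over $\TD_{h-1}$ \cite{afss26,neu24}. Their
$h$-cliques correspond to graphs on $[h]$ with the prescribed degree
parities. So $Z_h^{-1}$ has no $h$-clique. Every vertex $(s,A)$ of
$Z_h^{+1}$ lies in one, as we can pair up the edges of $A$ and complete
the pairs to triangles.

The graphs $G,G'$ are now coloured by layers only. Lemma~\ref{lem:large}
still holds, since it only uses indistinguishability over $\TD_{h-1}$. Let
$N:=|G|+1$. For each $\ell\in[k]$, add to both graphs a set of $\ell N$
new vertices, adjacent exactly to the vertices of layer $\ell$. Forgetting
the colours gives graphs $H,H'$ of order $O_k(bR)$.

Sort the homomorphisms from a graph $F$ to $H$ by the layer or new set to
which each vertex is mapped. This writes $\hom(F,H)$ as an integer
combination of numbers $\hom(F_0,G)$ for coloured induced subgraphs $F_0$
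of $F$, with the same coefficients for $H'$ and $G'$. Hence
Lemma~\ref{lem:large} holds for $H,H'$.

It remains to show that $H,H'$ are not $\LC_k$-equivalent. Layer $\ell$
consists of the vertices with degree in $[\ell N,(\ell+1)N)$, so it is
definable with quantifier rank $1$. Let $\sigma(v)$ be the sign encoded by
the module containing $v$. Our links are biregular. So for $\ell\le k-2$,
all vertices of layer $\ell$ have the same number $\Delta_\ell$ of
neighbours outside that layer. For such a vertex, $\sigma(v)=1$ if and
only if $v$ lies in a $(k-\ell)$-clique within layer $\ell$ that has more
than $\Delta_\ell$ common neighbours. This can be expressed with
quantifier rank $k-\ell$.

A vertex $v$ in the module of $(j,i)$ in layer $k-1$ has degree
\[
\Delta+2\,\big|\{j'\mid i\sim_{k-1}j',\ \delta_{k-1}(j')=1\}\big|
+(1+\sigma(v))/2
\]
for a constant $\Delta$. So its degree determines both $\sigma(v)$ and
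$\xi(i)$. With $e_\ell$ as in Lemma~\ref{lem:different}, let
$f_{k-1}(v):=\sigma(v)\xi(i)^{e_{k-1}}$. For $v$ in layer $\ell\le k-2$,
let $f_\ell(v):=\sigma(v)\big(\sum_wf_{\ell+1}(w)\big)^{e_\ell}$, where
$w$ ranges over the neighbours of $v$ in layer $\ell+1$. By induction,
$f_\ell(v)$ is determined by the $\LC_{k-\ell}$-formulas that $v$
satisfies. If $H,H'$ were $\LC_k$-equivalent, the sum of $f_1$ over layer
$1$ would therefore be the same in both. But it is $\kappa S_0$ in $H$ and
$-\kappa S_0$ in $H'$, where $\kappa>0$ is a product of module orders and
$S_0\ne0$ by \eqref{eq:nonzero}.

The parameters are now chosen as before, with $c_0$ replaced by a constant
depending on~$k$.
\end{proof}

\subsection{Exact Counts}

For exact counts, our bounds place the exponent of $w_k(n)$ between
$\frac12\lfloor k/2\rfloor$ and $\lfloor k/2\rfloor$. The two lower bounds
differ only through Lemma~\ref{lem:link}, and a better choice of the sets
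$A,A'$ will not close the gap. By a theorem of Borwein, Erd\'elyi, and
K\'os~\cite{bek99}, distinct subsets of $\{0,\ldots,R-1\}$ can share their
first $d$ power sums only if $d=O(\sqrt R)$. The proof of the upper bound,
in turn, works modulo $p$, where its exponent is optimal. Any improvement
of that exponent for $w_k(n)$ must therefore use more about the counts
than their residues modulo one prime of polynomial size.

\section{Concluding Remarks}

Grohe's theorem identifies the tree depth that a witness needs. We have
determined the order it needs, up to polylogarithmic factors for counts
modulo a prime $n<p\le n^{O(1)}$, and up to a factor of two in the
exponent for exact counts. Removing this factor is the main question left
open.

Our lower bound depends on the witness having no depth to spare. It would
be interesting to know how quickly the required order drops as more depth
is allowed. For example, do graphs that are not $\LC_k$-equivalent always
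have a witness of tree depth $O(k)$ and order $f(k)\,n^{O(1)}$?

\begin{thebibliography}{99}

\bibitem{afss26}
I.~Adler, E.~Fluck, T.~Seppelt, and G.L. Spitzer.
Going deep and going wide: Counting logic and homomorphism
indistinguishability over graphs of bounded treedepth and treewidth.
\emph{Logical Methods in Computer Science}, 22(2), Article 33, 2026.

\bibitem{bek99}
P.~Borwein, T.~Erd\'elyi, and G.~K\'os.
Littlewood-type problems on $[0,1]$.
\emph{Proceedings of the London Mathematical Society}, 79:22--46, 1999.

\bibitem{bi94}
P.~Borwein and C.~Ingalls.
The Prouhet--Tarry--Escott problem revisited.
\emph{L'Enseignement Math\'ematique}, 40:3--27, 1994.

\bibitem{cfi92}
J.~Cai, M.~F\"urer, and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica}, 12:389--410, 1992.

\bibitem{clns26}
R.~Curticapean, M.~Liu, D.~Neuen, and T.~Seppelt.
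Lower bounds for the Weisfeiler--Leman algorithm via implicit parity
systems. arXiv:2612.37711, 2026.

\bibitem{djr21}
A.~Dawar, T.~Jakl, and L.~Reggio.
Lov\'asz-type theorems and game comonads.
In \emph{Proceedings of LICS}, 2021.

\bibitem{dvo10}
Z.~Dvo\v r\'ak.
On recognizing graphs by numbers of homomorphisms.
\emph{Journal of Graph Theory}, 64(4):330--342, 2010.

\bibitem{gro20}
M.~Grohe.
Counting bounded tree depth homomorphisms.
In \emph{Proceedings of LICS}, 2020. Numbering refers to arXiv:2003.08164.

\bibitem{grs25}
M.~Grohe, G.~Rattan, and T.~Seppelt.
Homomorphism tensors and linear equations.
\emph{Advances in Combinatorics}, 2025:4, 2025.

\bibitem{hel96}
L.~Hella.
Logical hierarchies in PTIME.
\emph{Information and Computation}, 129:1--19, 1996.

\bibitem{lps24}
M.~Lichter, B.~Pago, and T.~Seppelt.
Limitations of game comonads via homomorphism indistinguishability.
arXiv:2308.05693, 2023.

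\bibitem{lv26}
M.~Lichter and H.~Vinall-Smeeth.
An almost-tight size lower bound for bounded treewidth
homomorphism-distinguishability. arXiv:2611.03579, 2026.

\bibitem{lov67}
L.~Lov\'asz.
Operations with structures.
\emph{Acta Mathematica Hungarica}, 18:321--328, 1967.

\bibitem{neu24}
D.~Neuen.
Homomorphism-distinguishing closedness for graphs of bounded treewidth.
In \emph{Proceedings of STACS}, 2024.

\bibitem{rob22}
D.E. Roberson.
Oddomorphisms and homomorphism indistinguishability over graphs of bounded
degree. arXiv:2206.10321, 2022.

\bibitem{sep24}
T.~Seppelt.
An algorithmic meta theorem for homomorphism indistinguishability.
In \emph{Proceedings of MFCS}, 2024. arXiv:2402.08989.

\end{thebibliography}
\end{document}
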